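# Percolation of hard disks from a partition-function inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aristoff proved that hard disks of radius $r$, joined when their centres are within distance $L>3r$, percolate under every Gibbs measure of sufficiently large activity. We give a short proof. After conditioning on the disks outside a lattice circuit, the Peierls estimate becomes a ratio of two partition functions, which we bound by an inclusion of sets. The proof gives an exponential tail bound and works in every dimension $d\ge2$.

## 1. Introduction

### The model and the theorem

Rescale so that the disks have diameter $2r=1$. This multiplies the activity $z$ by a constant, and turns the condition $L>3r$ into $L>3/2$.

A *configuration* is a set $\omega\subset\mathbb R^2$ whose distinct points are at distance at least $1$. Its *clusters* are the components of the graph that joins points at distance at most $L$. There is an infinite cluster exactly when the union of the closed disks of radius $L/2$ about the points of $\omega$ has an unbounded component.

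A probability measure $\mu$ on configurations is a *Gibbs measure* of activity $z$ if the following holds for every bounded Borel set $W$. Given $\omega\setminus W$, the set $\omega\cap W$ is a Poisson process of intensity $z$ on
$$V=\{x\in W:\operatorname{dist}(x,\omega\setminus W)\ge1\},\tag{1}$$
conditioned to be a configuration. It is equivalent to require this only for large squares centred at the origin: take such a square containing $W$, and condition further on its points outside $W$.

Write $B(R)$ for the closed disk of radius $R$ about the origin.

**Theorem.** *Let $L>3/2$. There are $c>0$ and $z_0>1$, depending only on $L$, such that every Gibbs measure $\mu$ of activity $z\ge z_0$ satisfies*
$$\mu\big(\text{no infinite cluster meets }B(R+L)\big)\le z^{-c(R+1)}\qquad\text{for all }R\ge0 .$$
*In particular, there is $\mu$-almost surely an infinite cluster.*

The last sentence is the main theorem of Aristoff [1]. The case $R=0$ gives his other conclusion: as $z\to\infty$, the probability that an infinite cluster comes within $L$ of the origin tends to $1$, uniformly over Gibbs measures.

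### Previous results

The percolation question was raised by Bowen, Lyons, Radin and Winkler [2].

- Aristoff [1] proved percolation in the plane for $L>3r$, by a Peierls argument [6]. He remarked, without giving the proof, that a slightly more complicated argument works in three dimensions.
- Stucki [7] gave a short Peierls argument for a large class of Gibbs processes in all dimensions $d\ge2$. It inserts particles into space that is already empty, so for hard disks it needs $L>4r$.
- Magazinov [5] proved the strongest planar result: percolation for every $L>2r$, with an exponential bound for annulus crossings. His proof is much longer. It uses the stability of the hexagonal packing and an algorithm that repairs defects.

Aristoff's is the simplest earlier proof I know that covers all $L>3r$.

### What is new

The contribution is a simpler proof for that range. It does not reach Magazinov's range $2r<L\le3r$.

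I keep two ideas from [1]. One is the Peierls strategy. The other is that a translation by about one radius, in a direction chosen by pigeonhole, makes room along a fixed fraction of a boundary.

The new step is to apply that translation to the *region available to the disks*, after conditioning on the outside. This gives a deterministic inequality for an arbitrary compact set (Lemma 1). Since the set needs no regularity, we can define it from the disks connected to the outside and never examine the shape of a cluster. The following parts of [1] then disappear.

| In [1] | Here |
|---|---|
| Contours made of circular arcs, a genericity assumption against tangencies, and a count of these contours | Ordinary lattice circuits |
| Normals to the arcs, a bound on the number of arcs per disk, and a packing bound to separate their midpoints | One labelling of grid squares |
| A map on configurations, shown to respect the hard core, the measure and the boundary condition | An inclusion of sets |
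| A separate estimate for the case where no disk is near the origin | Not needed |
| Tail triviality and the extremal decomposition of Gibbs measures | Let $R\to\infty$ (the proofs in [5, 7] also conclude directly) |

Section 3 shows that the same proof gives $L>3r$ in all dimensions. I know of no earlier written proof for $d\ge3$ and $3r<L\le4r$.

## 2. Proof of the theorem

The event in the theorem shrinks as $L$ grows, so we may assume $L\le2$. Write
$$L=\tfrac32+2\varepsilon,\qquad 0<\varepsilon\le\tfrac14 .$$
Tile the plane by closed squares of diameter $\varepsilon$, called *cells*. They have side $a=\varepsilon/\sqrt2$ and are centred at the points of $a\mathbb Z^2$.

### Enlarging a region

The partition function of a bounded Borel set $A$ is
$$Z(A)=1+\sum_{k\ge1}\frac{z^k}{k!}\operatorname{vol}\{(x_1,\dots,x_k)\in A^k:\ |x_i-x_j|\ge1\text{ for }i\ne j\}.$$
It is increasing in $A$ and translation invariant. It satisfies $Z(A\cup A')=Z(A)Z(A')$ when $\operatorname{dist}(A,A')\ge1$. For a cell it equals $1+za^2$.

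For a compact set $D$, let
$$D^+=\{y:\operatorname{dist}(y,D)\le L-1\}.$$
Call a cell $Q$ a *rim cell* of $D$ if $1\le\operatorname{dist}(Q,D)<1+\varepsilon$.

**Lemma 1.** *There is a constant $M=M(L)$ such that every compact set $D$ with $k$ rim cells satisfies*
$$Z(D^+)\ge(1+za^2)^{k/M}\,Z(D).$$

*Proof.* We may assume $k\ge1$. For each rim cell $Q$, choose $q\in Q$ and $x\in D$ with $|x-q|<1+\varepsilon$. Then choose $u\in a\mathbb Z^2$ within $\varepsilon/2$ of $(x-q)/2$. Both $|u|$ and $|q+u-x|$ are at most $\frac12+\varepsilon$. Since $Q$ has diameter $\varepsilon$ and $L-1=\frac12+2\varepsilon$,
$$D+u\subset D^+\qquad\text{and}\qquad Q+u\subset D^+ .$$

Fix an integer $m\ge1+1/a$. Label $Q$ by the vector $u$ together with the centre of $Q$ modulo $ma\mathbb Z^2$. The number of possible labels is at most some $M=M(L)$, so there are $j\ge k/M$ rim cells $Q_1,\dots,Q_j$ with the same label. They are at distance at least $(m-1)a\ge1$ from one another, and at least $1$ from $D$. Their common vector $u$ translates $D\cup Q_1\cup\dots\cup Q_j$ into $D^+$. Hence
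$$Z(D^+)\ge Z(D\cup Q_1\cup\dots\cup Q_j)=(1+za^2)^j\,Z(D).\qquad\square$$

### Bad circuits are unlikely

A *circuit* is a simple closed curve made of edges of cells. Let $\gamma$ be a circuit with $n$ edges, and let $W$ be the closed region that it bounds. Given a configuration $\omega$, put
$$D=\{x\in W:\ \operatorname{dist}(x,\gamma)\ge1,\ \operatorname{dist}(x,\omega\setminus W)\ge L\}.$$
Call $\gamma$ *bad* if $\omega\cap W\subset D$ and $D$ has at least $n/4$ rim cells.

**Lemma 2.** *For every Gibbs measure $\mu$ of activity $z$,*
$$\mu(\gamma\text{ is bad})\le(1+za^2)^{-n/(4M)}.$$

*Proof.* Condition on $\omega\setminus W$. This determines $D$ and the set $V$ in (1). We may assume that $D$ has at least $n/4$ rim cells, since otherwise $\gamma$ is not bad.

Every point of $D^+$ lies in $W$, because $L-1\le1$. It is also at distance at least $L-(L-1)=1$ from $\omega\setminus W$. Thus $D^+\subset V$. The Gibbs property and Lemma 1 give
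$$\mu(\omega\cap W\subset D\mid\omega\setminus W)=\frac{Z(D)}{Z(V)}\le\frac{Z(D)}{Z(D^+)}\le(1+za^2)^{-n/(4M)}.\qquad\square$$

### Finding a bad circuit

We use the standard planar fact behind Peierls' argument [3, Proposition 11.2]. Let $S$ be a finite set of cells, connected through common edges. Then $S$ is surrounded by a circuit, its *outer boundary*, each edge of which has a cell of $S$ on its inner side and a cell not in $S$ on its outer side.

**Lemma 3.** *If no infinite cluster meets $B(R+L)$, then some bad circuit surrounds the origin and stays at distance at least $R+1$ from it.*

*Proof.* **The outside.** Finitely many clusters meet $B(R+L)$, and all of them are finite. Choose $N\ge R+L$ such that $B(N)$ contains them. Let $O$ be the union of $\mathbb R^2\setminus B(N+L)$ and all clusters not contained in $B(N)$. Put
$$K=\{x:\operatorname{dist}(x,O)\ge L\}.$$
This set is compact. It contains $B(R)$, because $O$ misses $B(R+L)$. It contains $\omega\setminus O$, which is the union of the clusters inside $B(N)$, because distinct clusters are at distance at least $L$.

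Every point of $O$ is joined to infinity by a polygonal path with vertices in $O$ and steps of length at most $L$: follow a cluster until it leaves $B(N)$, then go radially outwards in steps of length $L$. The vertices are at distance at least $L$ from $K$. By Pythagoras' theorem, the distance from the whole path to $K$ is therefore at least
$$\sqrt{L^2-(L/2)^2}>\tfrac54\ge1+\varepsilon.\tag{2}$$

**The circuit.** Colour a cell black if its distance to $K$ is less than $1$, and white otherwise. Let $\gamma$ be the outer boundary of the edge-connected component of black cells that contains the origin. Define $n$, $W$ and $D$ from $\gamma$ as above. Each edge of $\gamma$ has a black cell on its inner side and a white cell on its outer side, so
$$1\le\operatorname{dist}(y,K)<1+\varepsilon\qquad\text{for all }y\in\gamma.\tag{3}$$
Since $K\supset B(R)$, the circuit stays at distance at least $R+1$ from the origin.

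**The circuit is bad.** We first check that $K\cap W\subset D$. Let $x\in K\cap W$. By (3), $\operatorname{dist}(x,\gamma)\ge1$. Now let $y\in\omega\setminus W$. If $y\in O$, then $|x-y|\ge L$ by the definition of $K$. Otherwise $y\in K$, and since the segment $xy$ meets $\gamma$, (3) gives $|x-y|\ge2\ge L$. So $x\in D$.

By (2) and (3), the paths from $O$ to infinity miss $\gamma$. Hence $O$ misses $W$, and
$$\omega\cap W\subset K\cap W\subset D.$$

Finally, take an edge of $\gamma$, with inner cell $Q'$ and outer cell $Q$. Every segment from $D$ to $Q$ meets $\gamma$, so $\operatorname{dist}(Q,D)\ge1$. As $Q'$ is black, some $x\in K$ has $\operatorname{dist}(x,Q')<1$. The open unit disk about $x$ meets $W$, and it misses $\gamma$ by (3). Thus $x\in K\cap W\subset D$, and so $\operatorname{dist}(Q,D)<1+\varepsilon$. This shows that $Q$ is a rim cell of $D$. A cell has four edges, so $D$ has at least $n/4$ rim cells. $\square$

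### Summing over circuits

A circuit with $n$ edges around the origin uses one of the first $n$ edges that cross the positive horizontal axis. Each further edge can be chosen in at most three ways. So there are at most $n3^n\le6^n$ such circuits.

The circuit in Lemma 3 has $n\ge R+1$ edges, because $a<1$. Put
$$\theta=6(1+za^2)^{-1/(4M)},\qquad c=\frac1{5M},$$
and choose $z_0>1$ such that $2\theta\le z^{-c}$ for all $z\ge z_0$. For such $z$ we have $\theta\le\frac12$, and Lemmas 2 and 3 give
$$\mu\big(\text{no infinite cluster meets }B(R+L)\big)\le\sum_{n\ge R+1}\theta^n\le2\theta^{R+1}\le z^{-c(R+1)}.$$
Letting $R\to\infty$ shows that an infinite cluster exists almost surely. $\blacksquare$

## 3. Higher dimensions

**Corollary of the proof.** *The theorem holds for hard spheres of diameter $1$ in $\mathbb R^d$, for every $d\ge2$ and $L>3/2$, with the bound $z^{-c(R+1)^{d-1}}$. Here $c$ and $z_0$ depend only on $d$ and $L$.*

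*Proof.* Take the cells to be cubes of side $a=\varepsilon/\sqrt d$. They still have diameter $\varepsilon$, so every distance estimate is unchanged. Replace $a^2$ by $a^d$, and $n/4$ by $n/(2d)$.

In place of circuits, use the boundaries $\gamma=\partial W$ of finite unions of cells $W$ such that the cells in $W$, and also the remaining cells, are connected through common faces. Let $n$ be the number of faces in $\gamma$.

In Lemma 3, obtain $W$ from the black component of the origin by adding the finite components of the remaining cells. Each face of $\gamma$ then has a black cell inside and a white cell outside. Lemmas 1–3 now hold with the same proofs.

The number of such sets $W$ that contain a given cell and have $n$ boundary faces is at most $C_d^{\,n}$, for a constant $C_d$ depending only on $d$ (see [4]). This replaces $6^n$. The set $W$ from Lemma 3 contains $B(R+1)$, so projecting onto a coordinate hyperplane gives $n\ge(R+1)^{d-1}$. Summing over these $n$ proves the bound. $\square$
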